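\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}

\title{On cardinality constraints for matroid and\\ matroid intersection polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Maurras and Stephan determined the convex hull of those independent sets of a matroid whose cardinality belongs to a given sequence. We extend their theorem in two directions, both also for polymatroids. First, the constraint may count only the elements of an arbitrary fixed subset. The polytope is then described by inequalities indexed by alternating chains of sets, and these can be separated in strongly polynomial time. Second, we give a complete linear description of the cardinality constrained intersection of two matroids, for which the description conjectured earlier is known to be wrong. We then determine for which classes of matroids this description simplifies. If both matroids are \emph{quasi-laminar}, one alternating chain per matroid suffices, and the coefficients are $O(n^2)$ on $n$ elements. Direct sums of any other connected matroid and of matroids of rank one produce facets with coefficients of size $2^{\Theta(n)}$, which is the largest possible order. Already for the rainbow forests of even cardinality in an outerplanar graph, every finite set of integers occurs, up to scaling, among the coefficients of a facet.
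\end{abstract}

\section{Introduction}

Let $E$ be a set of $n$ elements. A \emph{rank function} is a nondecreasing submodular function $r:2^E\to\Z$ with $r(\emptyset)=0$. Its \emph{polymatroid} is
\begin{equation}\label{eq:P}
P(r):=\{x\in\R^E: x\ge 0,\ x(F)\le r(F)\text{ for all }F\subseteq E\},
\end{equation}
where $x(F):=\sum_{e\in F}x_e$. If $r$ belongs to a matroid $M$, then $P(r)=P(M)$ is the convex hull of the incidence vectors $\chi^I$ of the independent sets (Edmonds~\cite{Ed}). Its face $x(E)=r(E)$ is the \emph{base polytope} $B(M)$. Given matroids are assumed to have no loops. A set $K$ is a \emph{separator} of $M$ if $r(K)+r(E\setminus K)=r(E)$. The minimal nonempty separators are the \emph{components}, and $M$ is \emph{connected} if it has exactly one. A closed set $F$ for which the restriction $M|F$ is connected is a \emph{connected flat}.

A \emph{cardinality sequence} is a sequence $c=(c_1,\dots,c_m)$ of integers with $0\le c_1<\dots<c_m$. A \emph{gap} of $c$ is a pair $(a,b)$ of consecutive members. For a set $R\subseteq E$ and rank functions $r,r_1,r_2$ we study the polytopes
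\begin{align*}
P^c_R(r)&:=\conv\{x\in P(r)\cap\Z^E: x(R)\in c\},\\
P^c(r_1,r_2)&:=\conv\{x\in P(r_1)\cap P(r_2)\cap\Z^E: x(E)\in c\}.
\end{align*}

For the free matroid, $P^c_E(r)$ was described by Camion and Maurras~\cite{CM} and by Gr\"otschel~\cite{Gr}. The main theorem of Maurras and Stephan~\cite{MS} covers all matroids. It says that $P^c_E(r)$ is cut out of $P(r)$ by the bounds $c_1\le x(E)\le c_m$ and the \emph{rank induced forbidden set inequalities}
\begin{equation}\label{eq:MS}
(b-r(F))\,x(F)-(r(F)-a)\,x(E\setminus F)\le a\,(b-r(F)),
\end{equation}
where $(a,b)$ is a gap and $a<r(F)<b$. This was extended to polymatroids by Maurras, Spiegelberg, and Stephan~\cite{MSS}, and to generalized polymatroids by Fujishige and Ma{\ss}berg~\cite{FM}. Whether $P^c(r_1,r_2)=P^c_E(r_1)\cap P^c_E(r_2)$ was asked in~\cite{MS}, and equality was conjectured in~\cite{MSS}. Fujishige and Ma{\ss}berg refuted the conjecture by means of a general criterion, called dual consistency, and they supplied the missing inequalities for bipartite matchings. We know of no earlier description of $P^c(r_1,r_2)$ for general matroids, nor of $P^c_R(r)$ for general $R$.

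All our inequalities have the form
\begin{equation}\label{eq:cut}
(b-k)\,(\ell(x)-a)\le (b-a)\,T(x),\qquad (a,b)\text{ a gap with }a<k<b.
\end{equation}
Here $\ell(x)$ is the constrained quantity $x(R)$ or $x(E)$, and the number $k$ and the affine function $T$ come from one of the following two structures.

An \emph{$R$-alternating chain} is a chain $F_1\supsetneq\dots\supsetneq F_t\supsetneq F_{t+1}=\emptyset$ of subsets of $E$, with $t\ge0$, such that $F_j\setminus F_{j+1}$ lies in $R$ for odd $j$ and in $E\setminus R$ for even $j$. Then $\chi^R=\chi^{R\setminus F_1}+\sum_j(-1)^{j+1}\chi^{F_j}$, and we put
\begin{equation}\label{eq:alt}
k:=\sum_{j}(-1)^{j+1}r(F_j),\qquad
T(x):=x(R\setminus F_1)+\sum_{j\text{ even}}\bigl(r(F_j)-x(F_j)\bigr).
\end{equation}
For $R=E$ only $t\le1$ is possible, and \eqref{eq:cut} becomes \eqref{eq:MS}.

For two rank functions, take four chains $\mathcal A_1,\mathcal A_2,\mathcal B_1,\mathcal B_2$ of subsets of $E$ and a representation of the all-ones vector
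\begin{equation}\label{eq:rep}
\one=\sum_{i=1}^2\Bigl(\sum_{F\in\mathcal A_i}\alpha_{iF}\chi^F-\sum_{F\in\mathcal B_i}\beta_{iF}\chi^F\Bigr)+\sum_{e\in E}\mu_e\chi^{\{e\}},\qquad \alpha,\beta,\mu\ge0 .
\end{equation}
We put
\begin{equation}\label{eq:sys}
\begin{aligned}
k&:=\sum_{i=1}^2\Bigl(\sum_{F\in\mathcal A_i}\alpha_{iF}r_i(F)-\sum_{F\in\mathcal B_i}\beta_{iF}r_i(F)\Bigr),\\
T(x)&:=\mu x+\sum_{i=1}^2\sum_{F\in\mathcal B_i}\beta_{iF}\bigl(r_i(F)-x(F)\bigr).
\end{aligned}
\end{equation}
We call \eqref{eq:rep} a \emph{basic chain system} if the vectors with positive multiplier are linearly independent. The sets then determine the multipliers, so there are finitely many basic chain systems, and they do not depend on $r_1$, $r_2$, or $c$.

Our main results are the following.
\begin{enumerate}
\item[(a)] Alternating chains give a complete linear description of $P^c_R(r)$ for every $R$ (Theorem~\ref{T:subset}).
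\item[(b)] Basic chain systems give a complete linear description of $P^c(r_1,r_2)$ for all $r_1,r_2$ (Theorem~\ref{T:inter}).
\item[(c)] For quasi-laminar matroids, a class that contains the laminar ones, it is enough in (b) to split $E$ into two parts and to use one alternating chain for each part (Theorem~\ref{T:tame}). Every connected matroid outside this class gives rise to facets with arbitrarily prescribed coefficient ratios (Theorem~\ref{T:wild}). This yields a dichotomy for classes of matroids (Corollary~\ref{C:dich}).
\end{enumerate}

Inequalities of the shape \eqref{eq:cut} are intersection cuts in the sense of Balas~\cite{Ba}. That linearly independent constraints suffice for a split disjunction is due to Andersen, Cornu\'ejols, and Li~\cite{ACL}. Result (b) combines this principle with the weight splitting of Frank~\cite{Fr}, while (a) and (c) determine which multipliers are actually needed. Complicated facets caused by a parity condition were recently found by N\"agele, N\"obel, and Zenklusen~\cite{NNZ} for a different polytope, that of bipartite perfect matchings with an odd number of red edges. Their lower bound on the coefficients is linear in the number of nodes.

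Section~2 treats, in this order, the linear descriptions, the facets, and the separation problem. Section~3 discusses the limits of the approach.

\section{Polyhedral analysis of $P^c_R(r)$ and $P^c(r_1,r_2)$}

Let $(P,\ell(x))$ stand for $(P(r),x(R))$ or for $(P(r_1)\cap P(r_2),x(E))$, and let $P^c$ be the associated cardinality constrained polytope. For an integer $j\ge0$, the polytope $\{x\in P:\ell(x)\le j\}$ is an intersection of two polymatroids. In the first case the second rank function is $F\mapsto j\min\{1,|F\cap R|\}+r(E)|F\setminus R|$. In the second case we replace $r_1$ by $\min\{r_1,j\}$. Such intersections are integral~\cite{Ed}, and so are their faces. Hence
\begin{equation}\label{eq:slices}
P^c=\conv\{x\in P:\ell(x)\in c\}.
\end{equation}

A pair $(k,T)$ of a number and an affine function is a \emph{certificate} if both $T$ and $S:=k+T-\ell$ are nonnegative on $P$. The pairs \eqref{eq:alt} and \eqref{eq:sys} are certificates, because for them
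\[
S(x)=\sum_{j\text{ odd}}\bigl(r(F_j)-x(F_j)\bigr)\quad\text{and}\quad
S(x)=\sum_i\sum_{F\in\mathcal A_i}\alpha_{iF}\bigl(r_i(F)-x(F)\bigr),
\]
respectively. The slack of \eqref{eq:cut} can be written in two ways:
\begin{equation}\label{eq:slack}
(b-a)T+(b-k)(a-\ell)=(b-a)S+(k-a)(\ell-b).
\end{equation}
For $a<k<b$, the left side is nonnegative at points of $P$ with $\ell\le a$, and the right side at points with $\ell\ge b$. So \eqref{eq:cut} is valid for $P^c$ for every certificate.

For a polytope $A$ let $h_A(u):=\max\{uz:z\in A\}$. If $A\cap B\neq\emptyset$, linear programming duality gives
\begin{equation}\label{eq:infconv}
h_{A\cap B}(w)=\min\{h_A(u)+h_B(v):u+v=w\}.
\end{equation}
We write $\hat r$ for $h_{P(r)}$, and $\{u>t\}$ for $\{e\in E:u_e>t\}$. The greedy algorithm~\cite{Ed} shows that
\begin{equation}\label{eq:greedy}
\hat r(u)=\int_0^\infty r(\{u>t\})\,dt .
\end{equation}
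With $\vee$ and $\wedge$ denoting componentwise maximum and minimum, this implies
\begin{equation}\label{eq:L}
\hat r\bigl(u\vee(v-\tau\one)\bigr)+\hat r\bigl((u+\tau\one)\wedge v\bigr)\le\hat r(u)+\hat r(v)\qquad(\tau\ge0),
\end{equation}
a property known as L$^\natural$-convexity~\cite{Mu}. Indeed, put $A_t:=\{u>t\}$ and $B_t:=\{v>t+\tau\}$. By monotonicity the left side is at most
\[
\int_0^\infty\bigl(r(A_t\cup B_t)+r(A_t\cap B_t)\bigr)dt+\int_0^\tau r(\{v>t\})\,dt,
\]
and by submodularity this is at most the right side.

Finally, for $x\in P$ and $0<\delta<1$ we define
\[
Q:=\{z: z\in\delta P,\ x-z\in(1-\delta)P\},\qquad g:=h_Q,\qquad \gamma:=\max_{z\in Q}\ell(z).
\]
Note that $\delta x\in Q$. By \eqref{eq:infconv},
\begin{equation}\label{eq:dual}
g(p)=\min_{u\in\R^E}\bigl\{(1-\delta)h_P(u)+\delta h_P(u+p)-ux\bigr\}.
\end{equation}

\subsection{Complete linear descriptions}

\begin{Lemma}\label{L:crit}
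Let $\mathcal T$ be a family of certificates. Suppose that for all $x\in P$ and $0<\delta<1$ some $(k,T)\in\mathcal T$ satisfies $\delta k+T(x)\le\gamma$. Then $P^c$ is the set of all $x\in P$ that satisfy $c_1\le\ell(x)\le c_m$ and the inequalities \eqref{eq:cut} for $(k,T)\in\mathcal T$.
\end{Lemma}

\begin{proof}
Let $x$ satisfy these conditions. By \eqref{eq:slices} we may assume that $\ell(x)=(1-\delta)a+\delta b$ for a gap $(a,b)$ and some $0<\delta<1$. Choose $(k,T)$ as in the hypothesis. The expression \eqref{eq:slack} is nonnegative at $x$. For $a<k<b$ this is assumed, for $k\ge b$ it is seen from the left side, and for $k\le a$ from the right side. Its value at $x$ is $(b-a)(\delta k+T(x)-\delta b)$, so $\gamma\ge\delta b$. Since $\ell(\delta x)<\delta b$ and $Q$ is convex, some $z\in Q$ has $\ell(z)=\delta b$. Now $x$ is a convex combination of the points $z/\delta$ and $(x-z)/(1-\delta)$ of $P$, at which $\ell$ takes the values $b$ and $a$. Hence $x\in P^c$.
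\end{proof}

\begin{Lemma}\label{L:chain}
Let $P=P(r)$, $x\in P$, $0<\delta<1$, and $R\subseteq E$. Then some $R$-alternating chain satisfies $\delta k+T(x)\le g(\chi^R)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:dual}, $g(\chi^R)$ is the minimum of
\[
\varphi(u):=(1-\delta)\hat r(u)+\delta\hat r(u+\chi^R)-ux .
\]
By \eqref{eq:greedy}, $\hat r(u)=\int_0^1\hat r(\lfloor u+\tau\one\rfloor)\,d\tau$. The same identity holds for linear functions, and hence for $\varphi$, because $\chi^R$ is integral. So $\varphi$ has an integral minimizer $u$. For $j\ge1$ put
\[
F_{2j-1}:=\{u+\chi^R\ge j\},\qquad F_{2j}:=\{u\ge j\}.
\]
These sets decrease weakly and are eventually empty. The difference $F_j\setminus F_{j+1}$ lies in $R$ for odd $j$ and in $E\setminus R$ for even $j$. Define $k$ and $T$ by \eqref{eq:alt}. Then $\hat r(u)=\sum_{j\text{ even}}r(F_j)$ and $k=\hat r(u+\chi^R)-\hat r(u)$. Moreover $u\le\sum_{j\text{ even}}\chi^{F_j}-\chi^{R\setminus F_1}$. As $x\ge 0$, it follows that $\delta k+T(x)\le\varphi(u)$.

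If two consecutive nonempty sets coincide, delete both. This preserves the alternation, the number $k$, and the set $R\setminus F_1$, and it does not increase $T(x)$. After finitely many deletions we have an $R$-alternating chain.
\end{proof}

The two lemmas together prove our first result.

\begin{Theorem}\label{T:subset}
For every rank function $r$, every $R\subseteq E$, and every $c$, the polytope $P^c_R(r)$ is completely described by the system \eqref{eq:P}, the bounds $c_1\le x(R)\le c_m$, and the inequalities
\[
(b-k)(x(R)-a)\le(b-a)\Bigl(x(R\setminus F_1)+\sum_{j\text{ even}}\bigl(r(F_j)-x(F_j)\bigr)\Bigr)
\]
for all gaps $(a,b)$ and all $R$-alternating chains for which $k=\sum_j(-1)^{j+1}r(F_j)$ lies strictly between $a$ and $b$. \hfill$\Box$
\end{Theorem}

Adding the equation $x(E)=r(E)$ selects a face. So the theorem also describes the convex hull of the bases $B$ with $|B\cap R|\in c$, for instance of the spanning trees with an odd number of red edges.

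We turn to $P=P(r_1)\cap P(r_2)$. The next lemma isolates a monotonicity that is familiar from the weight splitting algorithm~\cite{Fr}.

\begin{Lemma}\label{L:split}
For $x\in P$ and $0<\delta<1$ there are $u_1,u_2\in\R^E$ and $p_1,p_2\ge0$ with $p_1+p_2=\one$ such that
\begin{equation}\label{eq:split}
\gamma=\sum_{i=1}^2\bigl((1-\delta)\hat r_i(u_i)+\delta\hat r_i(u_i+p_i)-u_ix\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:dual}, $\gamma=(1-\delta)h_P(w)+\delta h_P(w+\one)-wx$ for some $w$. By \eqref{eq:infconv} there are splittings $w=u_1+u_2$ and $w+\one=v_1+v_2$ that are optimal, in the sense that $h_P(w)=\sum_i\hat r_i(u_i)$ and $h_P(w+\one)=\sum_i\hat r_i(v_i)$. The vectors $p_i:=v_i-u_i$ have all required properties except nonnegativity.

Replace $(u_1,v_1,u_2,v_2)$ by
\[
\bigl(u_1\wedge v_1,\ \ u_1\vee v_1,\ \ u_2\vee(v_2-\one),\ \ (u_2+\one)\wedge v_2\bigr).
\]
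These vectors again split $w$ and $w+\one$. Apply \eqref{eq:L} with $\tau=0$ to $r_1$ and with $\tau=1$ to $r_2$. The sum of the four values $\hat r_i$ has not increased, so both new splittings are optimal. The effect on $p_1$ is that it becomes $|p_1|$. By symmetry we may also replace $p_2=\one-p_1$ by $|p_2|$. Perform the two operations alternately. An entry of $p_1$ in $[0,1]$ never changes. In each round, any other entry either enters $[0,1]$ or moves closer to this interval by at least $1$. So we reach $0\le p_1\le\one$ after finitely many rounds.
\end{proof}

\begin{Theorem}\label{T:inter}
For all rank functions $r_1,r_2$ and every $c$, the polytope $P^c(r_1,r_2)$ is completely described by the systems \eqref{eq:P} for $r_1$ and $r_2$, the bounds $c_1\le x(E)\le c_m$, and the inequalities \eqref{eq:cut} of the basic chain systems. Each of the latter can be scaled so that the variables have integer coefficients of absolute value at most $4(b-a)6^{n/2}$.
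\end{Theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{L:crit}. Take $u_i$ and $v_i:=u_i+p_i$ from Lemma~\ref{L:split}. Write $u=u^+-u^-$ for the decomposition of a vector into its positive and negative part. Expand
\[
v_i^+=\sum_{F\in\mathcal A_i}\alpha_{iF}\chi^F,\qquad u_i^+=\sum_{F\in\mathcal B_i}\beta_{iF}\chi^F
\]
along their chains of level sets, and put $\mu:=\sum_i(u_i^--v_i^-)$. Since $v_i\ge u_i$, we have $\mu\ge0$, and \eqref{eq:rep} holds. By \eqref{eq:greedy},
\[
k=\sum_i\bigl(\hat r_i(v_i)-\hat r_i(u_i)\bigr),\qquad T(x)\le\sum_i\bigl(\hat r_i(u_i)-u_ix\bigr).
\]
So $\delta k+T(x)\le\gamma$ by \eqref{eq:split}. Now keep the four chains fixed and minimize $\delta k+T(x)$ over all $(\alpha,\beta,\mu)$ that satisfy \eqref{eq:rep}. This is a linear program in standard form. It is bounded, since $\delta k+T(x)\ge\delta(k+T(x))\ge\delta x(E)$. A basic optimal solution is a basic chain system with $\delta k+T(x)\le\gamma$.

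For the last assertion, form the matrix whose columns are the incidence vectors with positive multiplier. Replace each chain by its smallest member and the differences of its consecutive members. This is a unimodular column operation, and it leaves a $0/1$-matrix with at most five ones per row. Let $\Delta$ be the absolute value of a nonzero maximal minor. By Hadamard's inequality $\Delta\le5^{n/2}$. By Cramer's rule, the coefficients of $\one$ with respect to the new columns have the form $j/\Delta$ with $j\in\Z$ and $|j|\le6^{n/2}$. Thus $\Delta k\in\Z$, and the coefficient of $x_e$ in $T$ is a sum of at most three of these numbers. Multiplying \eqref{eq:cut} by $\Delta$ gives the bound.
\end{proof}

For some matroids the multipliers can be dispensed with. Two sets $F,G$ \emph{overlap} if $F\cap G$, $F\setminus G$, and $G\setminus F$ are nonempty. They \emph{cross} if, in addition, $F\cup G$ is not the whole ground set. We call a matroid $M$ \emph{quasi-laminar} if, for any two overlapping connected flats $F$ and $G$, the set $F\setminus G$ is a separator of $M/G$.

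A matroid is quasi-laminar if and only if all its components are. In a laminar matroid, which is defined by upper bounds on a laminar family (see~\cite{FO}), no two connected flats overlap. So laminar matroids are quasi-laminar. The graphic matroid of two or more triangles with a common edge is quasi-laminar but not laminar.

We use two standard facts, see~\cite{Ed,Fu}. First, $P(M)$ is full-dimensional, and every connected flat $F$ defines a facet $x(F)=r(F)$ of it. Second, the codimension of $B(M)$ is the number of components of $M$, and the face $x(G)=r(G)$ of $B(M)$ is $B(M|G)\times B(M/G)$. In a connected matroid $M$, call $G$ \emph{essential} if $M|G$ and $M/G$ are connected and have at least two elements each. Essential sets are connected flats. By the second fact, $B(M)$ is then determined by $x(E)=r(E)$, the bounds $0\le x\le\one$, and the rank inequalities of the essential sets.

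\begin{Lemma}\label{L:ql}
\begin{enumerate}
\item[(a)] Restrictions of quasi-laminar matroids are quasi-laminar.
\item[(b)] A connected matroid is quasi-laminar if and only if no connected flat crosses an essential set.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $F,G$ be overlapping connected flats of $M|K$. Their closures $\bar F,\bar G$ in $M$ are overlapping connected flats that meet $K$ in $F$ and $G$. The matroid $(M|K)/G$ is the restriction of $M/\bar G$ to $K\setminus G$. The separator $\bar F\setminus\bar G$ restricts to the separator $F\setminus G$.

(b) If $F$ crosses an essential set $G$, then $F\setminus G$ is a nonempty proper subset of the ground set of the connected matroid $M/G$, so it is no separator.

Conversely, let $F,G_0$ be overlapping connected flats such that $F\setminus G_0$ is no separator of $M/G_0$. Then some component $K$ of $M/G_0$ meets both $F$ and $E\setminus F$. The set $G:=E\setminus K$ contains $G_0$ and crosses $F$, and $M/G=(M/G_0)|K$ is connected. It remains to show that $M|G$ is connected. Otherwise $M|G$ has a nonempty separator $H$ disjoint from $G_0$. By submodularity,
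\[
r(E)-r(G)\le r(E\setminus H)-r(G\setminus H)\le r(K\cup G_0)-r(G_0).
\]
The outer terms are equal, because $K$ is a separator of $M/G_0$. Hence $r(E\setminus H)=r(E)-r(H)$, which contradicts the connectedness of $M$.
\end{proof}

The following lemma is related to the approach of Takazawa and Yokoi~\cite{TY}, who used generalized polymatroids to partition a set into common independent sets of two laminar matroids.

\begin{Lemma}\label{L:level}
Let $M$ be quasi-laminar, $P=P(M)$, $x\in P$, and $0<\delta<1$. Then $g(p)=\int_0^\infty g(\chi^{\{p>t\}})\,dt$ for all $p\ge0$.
\end{Lemma}

\begin{proof}
Let $Y\subseteq E$ minimize $\delta r(Y)+x(E\setminus Y)$. By~\cite{Ed}, every maximal vector $z$ of $\{z\in\delta P:z\le x\}$ has $z(E)$ equal to this minimum. So it satisfies $z(Y)=\delta r(Y)$ and agrees with $x$ outside $Y$. Let $Q^*$ be the face of $Q$ defined by these equations. If $z\in Q$, $z\le z'\le x$, and $z'\in\delta P$, then $z'\in Q$. Therefore every nonnegative linear objective attains its maximum over $Q$ on $Q^*$.

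We claim that each edge of $Q^*$ is parallel to a difference of two unit vectors. The face $z(Y)=\delta r(Y)$ of $\delta P$ is $\delta B(M|Y)\times\delta P(M/Y)$. Hence $Q^*$ is the product of the point $x|_{E\setminus Y}$ and the polytopes
\[
Q_K:=\{z\in\delta B(M|K): x|_K-z\in(1-\delta)P(M|K)\},
\]
where $K$ runs through the components of $M|Y$. It suffices to prove the claim for $Q_K$, and we now work in the connected matroid $M|K$.

Let $z$ lie in the relative interior of an edge of $Q_K$, and put $y:=(x|_K-z)/(1-\delta)$. Call a set $F$ tight if $y(F)=r(F)$. The orthogonal complement $\Lambda$ of the edge direction is spanned by the normals of the active constraints. These are $\chi^K$, some unit vectors (including all $\chi^{\{e\}}$ with $y_e=0$), the incidence vectors of some essential sets, and those of all tight sets.

Tight sets are closed under union and intersection, so a maximal chain of them has the same span. The closure of a tight set is tight, and $y$ vanishes on the added elements. So we may assume that the chain consists of flats. The components of these flats are tight connected flats and form a laminar family, which we use in place of the chain. By Lemma~\ref{L:ql}, an essential set crosses neither a member of this family nor another essential set. Thus $\Lambda$ is spanned by $\chi^K$ and the incidence vectors of pairwise noncrossing sets. Complement those sets that contain a fixed element of $K$. The resulting family is laminar, so $\Lambda$ is spanned by the incidence vectors of the classes of a partition of $K$. Then $\Lambda^\perp$ is spanned by differences of unit vectors, and the claim follows.

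Choose $p'$ with distinct entries such that $p_e>p_f$ implies $p'_e>p'_f$, and let $z^*$ be a vertex of $Q^*$ that maximizes $p'$. Each edge leaving $z^*$ has a direction $\chi^{\{e\}}-\chi^{\{f\}}$ with $p'_e<p'_f$, and thus $p_e\le p_f$. So $z^*$ maximizes $p$ and all vectors $\chi^{\{p>t\}}$ simultaneously. The lemma follows from $p=\int_0^\infty\chi^{\{p>t\}}dt$.
\end{proof}

\begin{Theorem}\label{T:tame}
Let $r_1,r_2$ be the rank functions of quasi-laminar matroids. Then the description in Theorem~\ref{T:inter} remains complete if the basic chain systems are replaced by the pairs $(k_1+k_2,\,T_1+T_2)$, where $E=R_1\,\dot\cup\,R_2$ and $(k_i,T_i)$ is given by \eqref{eq:alt} for $r_i$ and an $R_i$-alternating chain.
\end{Theorem}

\begin{proof}
These pairs are certificates, since $x(E)=x(R_1)+x(R_2)$. Fix $x\in P$ and $0<\delta<1$, and let $g_i$ be the function $g$ of $P(r_i)$. By Lemma~\ref{L:split} and \eqref{eq:dual}, we have $\gamma\ge g_1(p)+g_2(\one-p)$ for some $0\le p\le\one$. By Lemma~\ref{L:level},
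\[
\gamma\ge\int_0^1\Bigl(g_1(\chi^{\{p>t\}})+g_2(\chi^{\{p\le t\}})\Bigr)dt .
\]
So $\gamma\ge g_1(\chi^{R_1})+g_2(\chi^{R_2})$ for some decomposition $E=R_1\,\dot\cup\,R_2$. Lemma~\ref{L:chain} provides chains with $\delta(k_1+k_2)+T_1(x)+T_2(x)\le\gamma$, and Lemma~\ref{L:crit} applies.
\end{proof}

\subsection{Facets}

A certificate determines two faces of $P$, namely
\[
\Phi:=\{x\in P:T(x)=0\},\qquad\Psi:=\{x\in P:S(x)=0\}.
\]

\begin{Lemma}\label{L:facet}
Let $(a,b)$ be a gap. Suppose that $\ell$ takes values strictly below and strictly above $a$ on $\Phi$, and values strictly below and strictly above $b$ on $\Psi$. Then $a<k<b$, and the following are equivalent.
\begin{enumerate}
\item[(i)] $P^c$ is full-dimensional and \eqref{eq:cut} defines a facet of it.
\item[(ii)] No nonzero linear function is constant on $\Phi$ and also constant on $\Psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
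We have $\ell\le k$ on $\Phi$ and $\ell\ge k$ on $\Psi$, so $a<k<b$. By \eqref{eq:slices} and \eqref{eq:slack}, the face of $P^c$ defined by \eqref{eq:cut} is the convex hull of $\{x\in\Phi:\ell(x)=a\}$ and $\{x\in\Psi:\ell(x)=b\}$.

Let $L$ and $L'$ be the linear spaces parallel to $\Phi$ and $\Psi$. By hypothesis, the spaces parallel to the two slices are $L\cap\ker\ell$ and $L'\cap\ker\ell$, of dimension $\dim L-1$ and $\dim L'-1$. Their intersection is $L\cap L'$, since $\ell=k-S+T$ implies $L\cap L'\subseteq\ker\ell$. So the face has dimension
\[
1+(\dim L-1)+(\dim L'-1)-\dim(L\cap L')=\dim(L+L')-1 .
\]
This equals $n-1$ if and only if (ii) holds.

It remains to see that the face is proper. Join a point of $\Phi$ with $\ell<a$ to a point of $\Psi$ with $\ell=b$. At the latter point $T=b-k>0$. So the segment contains a point with $\ell=a$ and $T>0$, which lies in $P^c$ but not in the face.
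\end{proof}

As a first application we show that Theorem~\ref{T:subset} needs long chains. Let $E$ consist of disjoint pairs $E_1,\dots,E_t$, let $F_j:=E_j\cup\dots\cup E_t$, and let $R$ be the union of the pairs with odd index. Consider the matroid whose polytope is given by $0\le x\le\one$ and $x(F_j)\le t+1-j$ for all $j$. The chain $(F_j)$ is $R$-alternating with $k=\lceil t/2\rceil$. At the point $\frac12\one$, exactly the $t$ linearly independent chain constraints are active. So the affine hulls of $\Phi$ and $\Psi$ are given by the chain equations with even and with odd index, respectively, and (ii) holds. The function $x(R)$ ranges over $[0,k]$ on $\Phi$ and over $[k,t]$ on $\Psi$. For $0<a<k<b<t$ we therefore obtain a facet. It has $n/2$ different coefficients, whereas \eqref{eq:MS} has two.

We now show that Theorem~\ref{T:tame} breaks down as soon as one leaves the class of quasi-laminar matroids. By Lemma~\ref{L:ql}, the next theorem applies to every connected matroid $N$ that is not quasi-laminar.

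\begin{Theorem}\label{T:wild}
Let $N$ be a connected matroid in which a connected flat $F$ crosses an essential set $G$. There is an integer $C=C(N)$ with the following property. Let $D\ge2$ and $0\le d_1,\dots,d_s\le D$ be integers with $\sigma$ binary digits in total, and let $a,b$ be integers with $a\ge C\sigma$ and $b-a\ge C\sigma$. Then there are matroids $M_1,M_2$ on a common set of at most $C\sigma+b$ elements, and a number $\theta$, such that:
\begin{enumerate}
\item[(a)] $M_1$ is a direct sum of copies of $N$ and of matroids of rank one.
\item[(b)] $M_2$ is a direct sum of matroids of rank one with at most three elements each.
\item[(c)] For every $c$ with gap $(a,b)$, the polytope $P^c(r_1,r_2)$ is full-dimensional and has a facet defining inequality whose coefficients include $\theta-d_1/D,\dots,\theta-d_s/D$.
\end{enumerate}
If some basis of $N$ contains both a basis of $F$ and a basis of $G$, then $b-a\ge C\sigma$ can be weakened to $b-a\ge2$, and $\theta=1-1/(b-a)$.
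\end{Theorem}

\begin{proof}
Call a basis of $N$ a \emph{$G$-basis} if it contains a basis of $G$. Fix a $G$-basis $X$, and let it also contain a basis of $F$ if this is possible. The matroids $N|F$, $N|G$, and $N/G$ are connected and have at least two elements. Hence any given element is avoided by some basis of $F$, and also by some $G$-basis.

\medskip\noindent\emph{(1) The matroids.}
Let $V$ be the smallest set that contains $0,D,d_1,\dots,d_s$ and is closed under $j\mapsto j-1$ for odd $j$ and $j\mapsto j/2$ for even $j$. Its members are called \emph{levels}. We have $V\subseteq[0,D]$, $1\in V$, and $|V|\le2\sigma+1$. For each level $j\ge2$ fix positive levels $j',j''$ with $j=j'+j''$, and take a copy $N_j$ of $N$ with copies $F_j,G_j,X_j$ of $F,G,X$. This copy will enforce the addition $j=j'+j''$. The elements of the copies are the \emph{core elements}. Those of $N_j$ receive levels as follows:
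\[
\begin{array}{c|cccc}
\text{set}&F_j\cap G_j&G_j\setminus F_j&F_j\setminus G_j&\text{rest of }N_j\\\hline
\text{level}&j'&j&0&j''
\end{array}
\]
All four sets are nonempty.

Next we form \emph{left blocks} and \emph{right blocks}, each with a level. A \emph{link} is a new element that lies in one left and one right block of the same level.
\begin{itemize}
\item For each level $j$ there are a left block $U_j$ and a right block $W_j$ of level $j$, with a link in $U_j\cap W_j$.
\item For each core element $e$, of level $j$ say, there is a right block $W_e$ of level $j$ that contains $e$, with a link in $U_j\cap W_e$.
\item For each core element $e$ outside the copies of $X$ there is also a left block $U_e$ of the level of $e$, with a link in $U_e\cap W_e$.
\item Every left block $U$ has one further element $t_U$, and every right block $W$ one further element $s_W$.
\end{itemize}
So far there are $n_0\le C\sigma-2$ elements, for a suitable $C=C(N)$. We add two disjoint sets $A$ and $B$ of new elements, whose sizes are fixed in step (3).

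A set is independent in $M_1$ if it meets each $N_j$ in an independent set and each left block at most once. It is independent in $M_2$ if it meets each right block at most once. Then (a) and (b) hold.

\medskip\noindent\emph{(2) The certificate.}
Put $w_e:=j''/D$ for $e\in F_j$. For blocks $U,W$ of level $j$ put $w_{s_W}:=-j/D$ and $w_{t_U}:=j/D-1$. Let $w$ be $-1$ on $B$ and $0$ on all remaining elements. Define
\[
k:=h_P(w+\one)-h_P(w),\qquad T(x):=h_P(w)-wx .
\]
Then $S(x)=h_P(w+\one)-(w+\one)x$. So $(k,T)$ is a certificate, and $\Phi$ and $\Psi$ are the faces of $P$ that maximize $w$ and $w+\one$. Identifying sets with their incidence vectors, we have:
\begin{enumerate}
\item[($\Phi$)] A common independent set lies in $\Phi$ if it contains a basis of every $F_j$ and no element of negative weight.
\item[($\Psi$)] A set lies in $\Psi$ if it contains $A$, meets every $N_j$ in a $G$-basis, and meets every block exactly once.
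\end{enumerate}
The first statement is clear. For the second, split $w+\one=v_1+v_2$, where $v_2$ equals $1-j/D$ on the right blocks of level $j$ and $0$ elsewhere. Then $v_1$ equals $j/D$ on the left blocks of level $j$, $1$ on $A$, and $0$ on $B$ and on the elements $s_W$. By the table, $v_1$ equals $j/D$ on $G_j$ and $j''/D$ on the remainder of $N_j$, where $j>j''>0$. So a set as in ($\Psi$) maximizes $v_1$ in $M_1$ and $v_2$ in $M_2$.

\medskip\noindent\emph{(3) The cardinalities.}
Let $J$ consist of all sets $X_j$ and of the links in the sets $U_j\cap W_j$ and $U_e\cap W_e$. It meets every block exactly once. If $X$ contains a basis of $F$, let $I:=J$. Otherwise let $I$ be a union of bases of the sets $F_j$. In both cases $I\in\Phi$, and the assumptions on $a$ and $b$ give
\[
|I|<a,\qquad b-a\ge|J|-|I|+2 .
\]
Choose $|A|:=a+1-|I|$. Then $|J\cup A|<b$, and we choose $|B|:=b+1-|J\cup A|$. The ground set has at most $n_0+b+1\le C\sigma+b$ elements. The face $\Phi$ contains $I$ and $I\cup A$, and $\Psi$ contains $J\cup A$ and $J\cup A\cup B$. So the hypothesis of Lemma~\ref{L:facet} holds.

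\medskip\noindent\emph{(4) Condition (ii).}
Let $\omega x$ be constant on $\Phi$ and constant on $\Psi$. We show that $\omega=0$.

First apply ($\Phi$) to sets of core elements, which are always independent in $M_2$. The restriction of $\omega$ to $N_j$ is constant on the facet of $P(N_j)$ defined by $F_j$. Hence it equals $\rho_j\chi^{F_j}$ for some $\rho_j\in\R$. Let $f$ be an element outside the core with $w_f=0$. It shares a block with at most one core element, so it can be added to a suitable union of bases of the $F_j$. Thus $\omega_f=0$. This applies to all links, to all elements of $A$, and to $s_{W_0}$ and $t_{U_D}$.

Now apply ($\Psi$). It shows at once that $\omega$ vanishes on $B$. Any choice of $G$-bases can be completed to a member of $\Psi$ by adding $A$ and the elements $s_W,t_U$ of the blocks not yet met. Given a link $f\in U\cap W$, choose the $G$-bases so that they avoid $W$. In the completion we may then exchange $s_W$ and $t_U$ for $f$. Therefore $\omega_{s_W}+\omega_{t_U}=\omega_f=0$. The links connect all blocks of the same level. So there are numbers $q_j$ such that
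\[
\omega_{t_U}=q_j=-\omega_{s_W}\quad\text{for all blocks $U,W$ of level $j$},\qquad q_0=q_D=0 .
\]

Finally, vary the $G$-basis of one copy $N_j$ and complete as above. For each element $e$ of $N_j$, the completion contains exactly one of $e$ and $s_{W_e}$. So the weights $\omega_e-\omega_{s_{W_e}}$ have the same sum on all $G$-bases of $N_j$. Since $N|G$ and $N/G$ are connected, these weights are constant on $G_j$ and constant on its complement in $N_j$. By the table this means
\[
\rho_j+q_{j'}=q_j,\qquad\rho_j+q_0=q_{j''} .
\]
Thus $q_j=q_{j'}+q_{j''}$, and by induction $q_j=jq_1$ for all levels $j$. From $q_D=0$ we conclude that all $q_j$ and all $\rho_j$ vanish. Hence $\omega=0$.

\medskip\noindent\emph{(5) The facet.}
By Lemma~\ref{L:facet}, inequality \eqref{eq:cut} defines a facet. Divided by $b-a$, it reads
\[
(w+\theta\one)x\le h_P(w)+\theta a,\qquad\theta:=\frac{b-k}{b-a}.
\]
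The coefficient of $s_{W_j}$ is $\theta-j/D$, which proves (c). If $I=J$, then $I\cup A\in\Phi\cap\Psi$. So $k=|I\cup A|=a+1$ and $\theta=1-1/(b-a)$.
\end{proof}

\begin{Corollary}\label{C:dich}
Let $\mathcal M$ be a class of matroids that is closed under restrictions and direct sums and contains the matroids of rank one. Let $\kappa(n)$ be the least number such that, for any two members of $\mathcal M$ on a common set of at most $n$ elements and any $c$, the polytope $P^c(r_1,r_2)$ has a linear description in which the variables have integer coefficients of absolute value at most $\kappa(n)$.
\begin{enumerate}
\item[(a)] If all members of $\mathcal M$ are quasi-laminar, then $\kappa(n)\le n^2+n$.
\item[(b)] Otherwise $\kappa(n)=2^{\Theta(n)}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We may assume that $c_m\le n$ and $n\ge2$. In \eqref{eq:alt}, the coefficient of a variable in $T$ lies between $-n/2$ and $1$. So (a) follows from Theorem~\ref{T:tame}. The upper bound in (b) is part of Theorem~\ref{T:inter}.

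For the lower bound, let $N\in\mathcal M$ be connected and not quasi-laminar. Apply Theorem~\ref{T:wild} with $D=2^\nu$, $(d_1,d_2,d_3)=(0,1,D)$, $a=C\sigma$, and $b=2a$. The ground set has $O(\nu)$ elements. Every description contains a positive multiple of an inequality with coefficients $\theta$, $\theta-1/D$, and $\theta-1$. If this multiple is integral, the first two coefficients differ by at least $1$, so the first and the third differ by at least $D$. One of them has absolute value at least $2^{\nu-1}$.
\end{proof}

A forest in an edge-colored multigraph is \emph{rainbow} if its edges have distinct colors.

\begin{Corollary}\label{C:rainbow}
For any integers $z_1,\dots,z_s$ there is an edge-colored outerplanar multigraph, with each color used at most three times, such that the convex hull of its rainbow forests of even cardinality is full-dimensional and has a facet defining inequality whose coefficients include $z_1,\dots,z_s$.
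\end{Corollary}

\begin{proof}
Let $N$ be the graphic matroid of a triangle $F=\{e_1,e_2,e_3\}$ to which two further triangles $G=\{e_1,f_1,f_1'\}$ and $\{e_2,f_2,f_2'\}$ are attached, each with one new node. Then $F$ is a connected flat, $G$ is essential, and the two sets cross. The spanning tree $\{e_1,e_2,f_1,f_2\}$ contains bases of both. Choose an integer $K>\max_i|z_i|$. Apply Theorem~\ref{T:wild} with $D=2K$, $d_i=K-z_i$, an even number $a\ge C\sigma$, and $b=a+2$. Then $\theta=1/2$ and $\theta-d_i/D=z_i/D$. The matroid $M_1$ is the graphic matroid of an outerplanar multigraph, and the components of $M_2$ serve as color classes.
\end{proof}

\subsection{Separation problem}

Let the rank functions be given by value oracles. By \eqref{eq:slices}, optimizing over $P^c$ takes $m$ polymatroid intersection computations. So $P^c$ can be separated in polynomial time by the ellipsoid method~\cite{GLS}. For the inequalities of alternating chains more is true. We use the fact that a submodular function on a given ring family can be minimized in strongly polynomial time~\cite{Sch}.

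\begin{Theorem}\label{T:sep}
The separation problems for the systems of Theorems~\ref{T:subset} and~\ref{T:tame} can be solved in strongly polynomial time.
\end{Theorem}

\begin{proof}
The system \eqref{eq:P} is checked by submodular function minimization. We may therefore assume that $x\in P$ and $\ell(x)=(1-\delta)a+\delta b$ for a gap $(a,b)$ and some $0<\delta<1$. The proof of Lemma~\ref{L:crit} shows two things. If $\gamma\ge\delta b$, then $x\in P^c$. If a certificate has $\delta k+T(x)<\delta b$, then $a<k<b$ and $x$ violates \eqref{eq:cut}. It thus suffices to compute $\gamma$ and a certificate of the required kind with $\delta k+T(x)\le\gamma$.

For Theorem~\ref{T:subset}, consider the function $\varphi$ from the proof of Lemma~\ref{L:chain}. An alternating chain has $t\le n$ nonempty members, and the vector $u=\sum_{j\text{ even}}\chi^{F_j}-\chi^{R\setminus F_1}$ satisfies $\varphi(u)=\delta k+T(x)$. So $\varphi$ attains its minimum $\gamma$ on $\{-1,0,\dots,n\}^E$. This lattice is isomorphic to a ring family on $n(n+1)$ elements, and $\varphi$ is submodular on it by \eqref{eq:L} with $\tau=0$. One minimization yields an integral minimizer, and the proof of Lemma~\ref{L:chain} converts it into a chain.

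For Theorem~\ref{T:tame}, the procedure just described evaluates $g_i(\chi^R)$ for any $R$. The set function $R\mapsto g_i(\chi^R)$ is submodular, because subadditivity of $g_i$ and Lemma~\ref{L:level} give
\[
g_i(\chi^R)+g_i(\chi^{R'})\ge g_i(\chi^R+\chi^{R'})=g_i(\chi^{R\cup R'})+g_i(\chi^{R\cap R'}).
\]
We minimize the submodular function $R\mapsto g_1(\chi^R)+g_2(\chi^{E\setminus R})$. Its values are at least $\gamma$ by definition, and its minimum is at most $\gamma$ by the proof of Theorem~\ref{T:tame}. The two chains computed for a minimizer give the certificate.
\end{proof}

\section{Concluding remarks}

The forbidden set inequalities \eqref{eq:MS} are the case of length one in a family indexed by alternating chains. For one matroid this family handles a cardinality constraint on any subset. For two matroids, the matroid intersection theorem suggests splitting the ground set and using one such chain on each side. On a class as in Corollary~\ref{C:dich}, this gives a complete description exactly when all members are quasi-laminar. Beyond that class, the multipliers in Theorem~\ref{T:inter} cannot be confined to any fixed finite set. Corollary~\ref{C:rainbow} shows that a gap containing a single forbidden cardinality already has this effect.

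Two questions are left open. Our systems are not irredundant, and Lemma~\ref{L:facet} decides whether an inequality defines a facet only when $a$ and $b$ are interior values of $\ell$ on $\Phi$ and $\Psi$. Also, the method does not reach the common generalization of Theorems~\ref{T:subset} and~\ref{T:inter}, with two matroids and a constraint on a proper subset. There \eqref{eq:slices} fails, and the problem includes exact matching in bipartite graphs.

\end{document}
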